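# A Uniform Polynomial Bound for Parametric Assignment with Few Parts

Claude

*Autonomous unpublished manuscript*

## Abstract

The *parametric assignment problem* asks how to distribute $m$ items among $p$ parts of prescribed sizes when every cost is an affine function of a parameter. How often can the optimal assignment change as the parameter grows? For two parts this is the classic $k$-level problem of discrete geometry. For $p=m$ it is the open question of the shadow complexity of the Birkhoff polytope, where the answer is known to be superpolynomial. For fixed $p$, counting edge directions gives $O(m^p)$ changes.

We show that the exponent does not have to grow with the number of parts. For every fixed $p$ and $\varepsilon>0$, the number of changes is $O(m^{4+\varepsilon})$. When each item may be placed in only two parts, which is the case of unit-capacity flows in a multigraph on $p$ nodes, we obtain $O(m^2)$.

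As a consequence, planar projections of transportation polytopes with $p$ rows and integer margins of total $m$ have $O(m^{4+\varepsilon})$ vertices. Moreover, maximizing a convex function of two linear criteria over partitions with size constraints is fixed-parameter tractable in the number of parts. The case $p=m$ remains open.

## 1 Introduction

Many allocation problems place a large number of items into a few parts of given capacities: students into schools, customers into depots, or data points into clusters. Often there are two linear criteria and no agreed exchange rate between them. One then weights the second criterion by a parameter $\lambda$ and asks for an optimal assignment for every $\lambda$. The optimal cost is a concave piecewise linear function of $\lambda$, and its number of *breakpoints* is the size of the answer. Geometrically, it counts vertices of a planar projection, or *shadow*, of the assignment polytope.

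Both extreme values of the number of parts $p$ lead to well-known problems. When $p=2$, each item defines a line, namely the difference of its two costs, and one part receives the $k$ lowest lines. The breakpoints are then governed by the $k$-level of a line arrangement, for which Dey (1998) proved an upper bound of $O(m^{4/3})$ and Tóth (2001) a lower bound of $m\,e^{\Omega(\sqrt{\log m})}$. When $p=m$, the polytope is the Birkhoff polytope. A construction of Carstensen (1983) gives $m^{\Omega(\log m)}$ breakpoints, and Hrubeš and Yehudayoff (2021) ask for the true order of growth.

Between these extremes, the standard tool is to count edge directions. At a breakpoint, at most $p$ items are exchanged along a cycle of parts, and each such exchange can become profitable only once. This gives $O(m^p)$ breakpoints for fixed $p$. Counts of this kind underlie the algorithms for convex maximization over partitions and transportation problems (Onn and Rothblum, 2004; De Loera et al., 2009), whose exponents therefore grow with $p$.

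Since the answer is polynomial for each fixed $p$ and superpolynomial for $p=m$, one may expect this growth to be unavoidable. We show that it is not.

### 1.1 Our Contribution and Techniques

Our main result is the following. Throughout, subscripts in $O$-notation indicate what the hidden constant may depend on.

**Theorem 1.** *For every $p$ and every $\varepsilon>0$, every parametric assignment instance with $m$ items and $p$ parts has $O_{p,\varepsilon}(m^{4+\varepsilon})$ breakpoints.*

The costs are arbitrary real affine functions. To our knowledge, no polynomial bound with an exponent independent of $p$ was known.

In Section 3, we treat instances in which each item has only two admissible parts and prove a quadratic bound (Theorem 2). The items that share two parts form a line arrangement. As long as these lines do not cross, the direction in which a cycle of parts can be traversed is dictated by a vector of $O(p^2)$ slopes. Only the signs of this vector on cycles matter, so it can be replaced by a bounded integer vector. This yields a potential of range $O_p(m)$, and each crossing sets the potential back by a constant.

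In Section 4, we prove Theorem 1. The new difficulty is that an item with three or more options can travel around a triangle of parts, so the number of exchanges between two parts is no longer determined by the current assignment. We cut the parameter axis into intervals on which the lines of a sample of items are almost parallel. On such an interval, we show that all triangles used by many items have almost zero slope. This again gives a bounded integer potential, now up to a controlled error, and lets us eliminate one cycle of parts by subdividing further (Lemma 4).

Repeating this step naively would raise the exponent by one for every cycle of parts. An amortization over scales (Lemma 1) shows that the exponents combine by taking a maximum rather than a sum, up to an arbitrarily small loss.

Section 5 derives the consequences for transportation polytopes and for bicriteria optimization. We make no attempt to optimize the dependence on $p$, which is very large in our proof. In particular, we obtain nothing new for $p=m$.

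### 1.2 Related Work

For parametric shortest paths, the worst-case number of breakpoints in an $n$-node graph is $n^{\Theta(\log n)}$, by results of Gusfield (1980) and Carstensen (1983); see also Mulmuley and Shah (2001). The lower bound carries over to the Birkhoff polytope, so the constant in Theorem 1 cannot be polynomial in $p$. For parametric matroid optimization, Dey (1998) and Eppstein (1998) gave matching bounds through the connection with levels in arrangements.

Hwang, Onn, and Rothblum (1999) studied convex maximization over partitions into a fixed number of parts. Onn and Rothblum (2004) reduced convex maximization to linear optimization for polytopes with few edge directions, and De Loera et al. (2009) applied this approach to transportation and other $n$-fold problems. A recent preprint (Polyhedral Structures for Parametric Linear Programs, 2026) also bounds the number of critical regions of a parametric program by counting edge directions. Melamed and Onn (2014) obtained much smaller bounds when the criteria have small integer coefficients; we make no such assumption. Tokuyama and Nakano (1995) exploited the geometry of the dual potentials to solve single instances with few parts.

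We use three known ideas. Replacing a real vector by a bounded integer vector with the same signs on short integer combinations goes back to Frank and Tardos (1987). The bound on the number of magnitudes of signed sums in Appendix A.3 is a lemma of Goemans, reported by Radzik (1992). Our samples are nets in the sense of Haussler and Welzl (1987). We include proofs of the versions we need.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. An *instance* consists of $m$ items, $p\ge2$ parts with non-negative integer sizes $b_1,\dots,b_p$ summing to $m$, and an affine function $L_{i,u}:\mathbb R\to\mathbb R$ for every item $i$ and part $u$. An *assignment* is a map $x:[m]\to[p]$ that places exactly $b_u$ items in each part $u$. The *breakpoints* of the instance are those of
$$V(\lambda)=\min_x\sum_{i\in[m]}L_{i,x(i)}(\lambda).$$
Everything in this section remains valid if some item–part pairs are forbidden, provided that an assignment exists.

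**Times.** Choose one point in the interior of each maximal interval on which $V$ is affine. We call these points *times* and denote their set by $\mathcal T$. Our task is to bound $|\mathcal T|$.

No assignment is optimal at two different times. After a small generic perturbation of the constant terms of the functions $L_{i,u}$, we may therefore assume that every time $t$ has a unique optimal assignment $x^t$, and that these assignments are distinct. We keep $\mathcal T$ fixed and work with the perturbed instance.

**Lines and regrets.** For an item $i$ and distinct parts $u,v$, let $\ell_{i,uv}=L_{i,v}-L_{i,u}$ be the cost of moving $i$ from $u$ to $v$. By linear programming duality, for every time $t$ there is $\pi^t\in\mathbb R^p$ such that, for each item $i$, the part $x^t(i)$ minimizes $L_{i,u}(t)-\pi^t_u$ over $u$. The *regret* $R_t(i,u)\ge0$ is the amount by which $L_{i,u}(t)-\pi^t_u$ exceeds this minimum. Thus
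$$\ell_{i,uv}(t)=\pi^t_v-\pi^t_u+R_t(i,v)-R_t(i,u).\tag{1}$$

**Shapes and cycles.** A *shape* is a directed cycle through two or more distinct parts. For a $p\times p$ matrix $\varphi$ and a shape $Z$, we write $\varphi(Z)=\sum_{(u,v)\in Z}\varphi_{uv}$.

A *cycle* $C$ of shape $Z$ places distinct items on the arcs of $Z$. Its cost $\ell_C$ is the sum of the corresponding functions $\ell_{i,uv}$. For times $s<t$, it is an *$(s,t)$-cycle* if the item $i$ on each arc $(u,v)$ satisfies $x^s(i)=u$ and $x^t(i)=v$.

Such a cycle can be applied to $x^s$, and its reverse can be applied to $x^t$. Uniqueness of the optima and (1) give the following.

**Observation 1.** *Every $(s,t)$-cycle $C$ satisfies $\ell_C(s)>0>\ell_C(t)$. Moreover, summing over its arcs $(u,v)$ and their items $i$,*
$$\ell_C(s)=\sum R_s(i,v),\qquad -\ell_C(t)=\sum R_t(i,u).$$

For distinct parts $u,v$, let $n_{uv}(s,t)$ be the number of items with $x^s(i)=u$ and $x^t(i)=v$. Since the sizes of the parts are fixed, these numbers form a circulation. Hence the items that move between $s$ and $t$ can be partitioned into $(s,t)$-cycles. Applying this to consecutive times, and noting that a non-constant cost $\ell_C$ has only one root, we recover the bound
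$$|\mathcal T|=O_p(m^p).\tag{2}$$

For a real $\rho>0$, a shape $Z$ is *$\rho$-present in $(s,t)$* if $n_{uv}(s,t)\ge\rho$ for all $(u,v)\in Z$. Every non-negative integer circulation on the parts is a sum of at most $p^2$ shapes with integer multiplicities, which yields the next observation.

**Observation 2.** *If $n_{uv}(s,t)\ge p^2\rho$, then $(u,v)$ lies on a shape that is $\rho$-present in $(s,t)$.*

## 3 Items with Two Options

In this section, each item may be placed in only two parts. This models minimum-cost flow in a multigraph with $p$ nodes, $m$ arcs of unit capacity, and integer supplies. An arc is an item that sits at its tail when it is idle and at its head when it carries flow.

**Theorem 2.** *If each item has two admissible parts, the instance has $O_p(m^2)$ breakpoints.*

*Proof.* For $u<v$, the *bundle* $B_{uv}$ consists of the items with admissible parts $u$ and $v$, and the *line* of such an item is $\ell_{i,uv}$. By the perturbation, no two lines of a bundle meet at a time.

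Fix a time $s$. By (1), the lines of the items of $B_{uv}$ placed in $v$ have value at most $\pi^s_v-\pi^s_u$ at $s$, and the other lines have at least this value. Let $\ell^-$ be the highest line of the first kind at $s$ and $\ell^+$ the lowest line of the second kind. We define an affine function $g_{uv}$ with $g_{uv}(s)=\pi^s_v-\pi^s_u$ as follows:

- if both lines exist, it is a convex combination of them;
- if only one exists, it is a vertical translate of that line;
- if the bundle is empty, it is constant.

Set $g_{vu}=-g_{uv}$. For a shape $Z$, let $g_Z$ be the sum of these functions over its arcs, so that $g_Z(s)=0$. The *type* of $s$ is the set of shapes $Z$ for which $g_Z$ has negative slope.

Call a set of shapes *realizable* if some antisymmetric real matrix is positive on all its members. Every type is realizable, as the negated slopes of the functions $g_{uv}$ show. For each realizable set, fix an antisymmetric integer matrix $\varphi$ with $\varphi(Z)\ge1$ on all its members. There are only $O_p(1)$ such sets, so the entries of these matrices are bounded in absolute value by some $\Gamma_0=\Gamma_0(p)$.

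It suffices to bound the number of times of one type. Let $\varphi$ be its matrix and define
$$\Psi(t)=\sum_{u<v}\varphi_{uv}\,\bigl|\{i\in B_{uv}:x^t(i)=v\}\bigr|,$$
so that $|\Psi(t)|\le\Gamma_0m$.

Let $s<t$ be times of this type, and let $X(s,t)$ be the number of pairs of lines in a common bundle that cross between $s$ and $t$. An item is *quiet* if its line is in no such pair. At most $2X(s,t)$ items are not quiet.

Consider a quiet item $i\in B_{uv}$ that is in $u$ at time $s$. At time $t$, its line is still weakly above the lines $\ell^+$ and $\ell^-$ chosen at $s$, and hence weakly above $g_{uv}$. Symmetrically, a quiet item that is in $v$ at time $s$ satisfies $\ell_{i,vu}(t)\ge g_{vu}(t)$. Thus, if $C$ is an $(s,t)$-cycle of quiet items with shape $Z$, then
$$g_Z(t)\le\ell_C(t)<0=g_Z(s).$$
So $Z$ belongs to the type, and $\varphi(Z)\ge1$.

Now partition the moving items into $(s,t)$-cycles. The difference $\Psi(t)-\Psi(s)$ is the sum of $\varphi(Z)$ over their shapes. There is at least one cycle, and each cycle with an item that is not quiet contributes at least $-p\Gamma_0$. Therefore
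$$\Psi(t)-\Psi(s)\ge1-2(p\Gamma_0+1)X(s,t).$$
We sum this inequality over consecutive times of the type. Two lines cross at most once, so the type has at most $1+2\Gamma_0m+(p\Gamma_0+1)m^2$ times. ∎

## 4 Items with Arbitrary Options

The potential $\Psi$ relies on the fact that an item leaves a part only to reach one fixed other part. With three options, an item can follow a triangle $u,v,w,u$, and the matrix $\varphi$ need not sum to zero along it. To handle this, we separate movements of many items from movements of few. Section 4.1 sets up the tools, Section 4.2 contains the main step, and Section 4.3 completes the proof of Theorem 1.

### 4.1 Windows and Samples

A *window* $J$ is a non-empty set of consecutive times. Its *hull* is the real interval between its first and last time, and $\operatorname{len}(J)$ is the length of the hull. Its *diameter* $\operatorname{diam}(J)$ is the largest number of items on which $x^s$ and $x^t$ differ for $s,t\in J$.

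For $r>0$, let $\operatorname{cov}(J,r)$ be the least number of windows of diameter less than $r$ that partition $J$. As the assignments $x^t$ are distinct, $|\mathcal T|=\operatorname{cov}(\mathcal T,1)$. Finally, let $\mathcal Z(J,\rho)$ be the set of shapes that are $\rho$-present in $(s,t)$ for some $s<t$ in $J$.

**Amortizing over scales.** Suppose that we can cut a window into few pieces, each of which is easy to cover. Multiplying the two bounds would add their exponents. The next lemma avoids this loss, because only few of the pieces can have a large diameter. Its proof is in Appendix A.1.

**Lemma 1.** *For all $a\ge1$ and $\gamma>\beta\ge1$, there is a constant $A$ with the following property. Let $J$ be a window, $\Delta\ge\operatorname{diam}(J)$, and $r_0>0$. Suppose that for every $r\in[r_0,\Delta]$, the window $J$ can be partitioned into at most $a(1+\Delta/r)^\beta$ windows $J'$, each satisfying*
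$$\operatorname{cov}(J',r)\le a\bigl(1+\operatorname{diam}(J')/r\bigr)^\beta.$$
*Then $\operatorname{cov}(J,r)\le A(1+\Delta/r)^\gamma$ for every $r\ge r_0$.*

**Samples.** Given times $t_1,\dots,t_4$ and parts $u_1,\dots,u_4$, with repetitions allowed, the set of items $i$ with $x^{t_k}(i)=u_k$ for all $k$ is called a *class*. A *$\rho_0$-sample* is a set of items that meets every class of size at least $\rho_0$. The following bound is proved in Appendix A.2.

**Lemma 2.** *For every $\rho_0>0$, there is a $\rho_0$-sample of size $O_p\bigl(1+(m/\rho_0)\log(2m)\bigr)$.*

**Two constants.** Consider linear systems, in an antisymmetric $p\times p$ matrix $\varphi$, of the form
$$\varphi(Z)\ge0\ \ (Z\in\mathcal Z),\qquad\varphi(Z^*)\ge1,\qquad\varphi_{uv}+\varphi_{vw}+\varphi_{wu}=0\ \ \bigl((u,v,w)\in\mathcal U\bigr).\tag{3}$$
Here $\mathcal Z$ is a set of shapes, $Z^*\in\mathcal Z$, and $\mathcal U$ is a set of triples of distinct parts. For given $p$ there are finitely many such systems.

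By Farkas' lemma, an infeasible system remains infeasible when its constraints are relaxed by a sufficiently small amount. We can therefore fix $\eta=\eta(p)>0$ such that a system (3) is feasible whenever some antisymmetric matrix violates each constraint by at most $6p\eta$.

A feasible system has a rational solution, and a suitable multiple of it is an integer solution. We fix $\Gamma=\Gamma(p)\ge1$ such that every feasible system has an integer solution with entries in $[-\Gamma,\Gamma]$.

**Tame windows.** Let $S$ be a sample. A window $J$ is *tame* for $S$ if, for all $i,j\in S$ and distinct parts $u,v$, the function $D=\ell_{i,uv}-\ell_{j,uv}$ satisfies
$$|\operatorname{slope}(D)|\cdot\operatorname{len}(J)\le\eta\,|D(\lambda)|\qquad\text{for every $\lambda$ in the hull of $J$.}\tag{4}$$
In words, two sampled lines of the same pair of parts can only cross far away from $J$. Every subwindow of a tame window is tame.

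**Lemma 3.** *Let $S$ be a $\rho_0$-sample and $K=|S|+2$. Then $\mathcal T$ can be partitioned into $O_p(K^4\log^2K)$ windows $J$, each of which is tame for $S$ or satisfies $\mathcal Z(J,\rho_0)=\emptyset$.*

We defer the proof to Appendix A.3. There are $O_p(K^2)$ crossing points. Around each of them, the roots of the sampled cycles occupy only $O_p(K^2\log^2K)$ dyadic distance scales, and we make $O_p(1)$ cuts at each occupied scale.

### 4.2 Eliminating a Shape

We now show that a tame window can be cut into few pieces, all of which miss one of its shapes. Set
$$G=5p^4,\qquad E=p^3\Gamma(3G+1).$$

**Lemma 4.** *Let $J$ be tame for a $\rho_0$-sample $S$, let $\rho\ge\rho_0$, and suppose that $\mathcal Z(J,\rho)=\mathcal Z(J,G\rho)\ne\emptyset$. Then there is $Z^*\in\mathcal Z(J,\rho)$ such that, for every $r\ge4E\rho$, the window $J$ can be partitioned into at most $1+2\Gamma\operatorname{diam}(J)/r$ windows $J'$ with $Z^*\notin\mathcal Z(J',r)$.*

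*Proof.* Write $\mathcal Z=\mathcal Z(J,\rho)$. Let $\mathcal C$ be the set of all $(s,t)$-cycles, with $s<t$ in $J$, that consist of items of $S$ and whose shape is $\rho$-present in $(s,t)$. Since $S$ is a sample, every shape in $\mathcal Z$ is the shape of a cycle in $\mathcal C$.

By Observation 1, all these cycles have negative slope. Let $-\sigma$ be the smallest of these slopes, let $Z^*$ be the shape of a cycle attaining it, and put $\xi=\sigma\operatorname{len}(J)$.

The cost of a cycle in $\mathcal C$ has a root in the hull of $J$, so its absolute value is at most $\xi$ throughout the hull. By Observation 1, the item $i$ on an arc $(u,v)$ of an $(s,t)$-cycle in $\mathcal C$ therefore satisfies
$$R_s(i,v)\le\xi,\qquad R_t(i,u)\le\xi.\tag{5}$$

Given $s,t\in J$ in either order, call an item $i$ *regular for $s$ and $t$* if $x^s(i)=x^t(i)$, or if at least $p^2\rho$ items have the same pair of positions as $i$ at these two times. Fewer than $p^4\rho$ items fail to be regular for given $s$ and $t$.

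**Claim 1.** *If $i\in S$ is regular for $s$ and $t$, then $R_t(i,x^s(i))\le\xi$.*

*Proof.* If $x^s(i)=x^t(i)$, the regret is zero. Otherwise, by Observation 2, the move of $i$ from the earlier to the later of the two times lies on a $\rho$-present shape. Choosing items of $S$ for the other arcs gives a cycle in $\mathcal C$ that contains $i$, and (5) applies. □

We need three more notions.

- A pair of distinct parts $(u,v)$ is *thick* if, for some $s,t\in J$, at least $G\rho$ items are in $u$ at $s$ and in $v$ at $t$.
- A triple of distinct parts $(u,v,w)$ is *thick* if, for some three times in $J$, at least $G\rho$ items are in $u$, $v$, and $w$ at these times, respectively.
- An item $j\in S$ is *tight for $(u,v)$* if there is a time $t\in J$ with $R_t(j,u)\le\xi$ and $R_t(j,v)\le\xi$.

The times may come in any order, so thickness and tightness of a pair are symmetric in $u$ and $v$. Every thick pair has a tight item: take an item of $S$ in the defining class and apply Claim 1.

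**Claim 2.** *If $(u,v)$ is thick and $j_1,j_2$ are tight for $(u,v)$, then the slopes of $\ell_{j_1,uv}$ and $\ell_{j_2,uv}$ differ by at most $4\eta\sigma$.*

*Proof.* Let $s,t$ witness that $(u,v)$ is thick, and let $t_k$ witness that $j_k$ is tight. From the at least $G\rho$ items that are in $u$ at $s$ and in $v$ at $t$, discard those that are not regular for one of the four pairs $(s,t_1)$, $(s,t_2)$, $(t,t_1)$, $(t,t_2)$. More than $p^4\rho$ items remain.

Whether an item is discarded depends only on its positions at $s,t,t_1,t_2$. The remaining items thus form at most $p^2$ classes. One of these has size at least $\rho$ and contains an item $i\in S$.

By Claim 1, both $R_{t_k}(i,u)$ and $R_{t_k}(i,v)$ are at most $\xi$ for $k=1,2$. Equation (1) now gives
$$|\ell_{i,uv}(t_k)-\ell_{j_k,uv}(t_k)|\le2\xi=2\sigma\operatorname{len}(J).$$
By (4), the slopes of these two lines differ by at most $2\eta\sigma$. The claim follows from the triangle inequality. □

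*An integer matrix.* For each thick pair with $u<v$, choose a tight item $j$ and set $y_{uv}=-y_{vu}=-\operatorname{slope}(\ell_{j,uv})/\sigma$. Set all other entries of $y$ to zero.

Let $C\in\mathcal C$ have shape $Z$. Since $Z\in\mathcal Z(J,G\rho)$, each arc of $Z$ is thick. The item that $C$ places on this arc is tight for it by (5). Claim 2 then yields
$$|y(Z)+\operatorname{slope}(\ell_C)/\sigma|\le4p\eta.$$
Hence $y(Z)\ge-4p\eta$ for all $Z\in\mathcal Z$, and $y(Z^*)\ge1-4p\eta$.

Next, let $(u,v,w)$ be a thick triple, and take an item $i\in S$ in its defining class. The three pairs of the triple are thick, and $i$ is regular for any two of the three defining times. By Claim 1, it is tight for all three pairs. Since $\ell_{i,uv}+\ell_{i,vw}+\ell_{i,wu}=0$, Claim 2 gives
$$|y_{uv}+y_{vw}+y_{wu}|\le12\eta\le6p\eta.$$

By the choice of $\eta$ and $\Gamma$, the system (3), with $\mathcal U$ the set of thick triples, has an integer solution $\varphi$ with entries in $[-\Gamma,\Gamma]$.

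*An almost monotone potential.* For $s,t\in J$, define
$$\Phi(s,t)=\sum_{i\in[m]}\varphi_{x^s(i),\,x^t(i)}.$$
Let $t_0$ be the first time of $J$ and put $\psi(t)=\Phi(t_0,t)$. Then $\psi(t_0)=0$ and $|\psi(t)|\le\Gamma\operatorname{diam}(J)$.

An item with positions $u,v,w$ at $t_0,s,t$ contributes $-(\varphi_{uv}+\varphi_{vw}+\varphi_{wu})$ to $\psi(t)-\psi(s)-\Phi(s,t)$. This contribution vanishes if two of the positions coincide, by antisymmetry. It also vanishes if the triple is thick, by (3). Each other triple is followed by fewer than $G\rho$ items, so
$$|\psi(t)-\psi(s)-\Phi(s,t)|\le3p^3\Gamma G\rho.\tag{6}$$

For $s<t$, write the circulation $n(s,t)$ as a sum of at most $p^2$ shapes with multiplicities. A shape of multiplicity at least $\rho$ belongs to $\mathcal Z$ and contributes a non-negative amount to $\Phi(s,t)$. Any other shape contributes at least $-p\Gamma\rho$. Hence $\Phi(s,t)\ge-p^3\Gamma\rho$.

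If $Z^*$ is $r$-present in $(s,t)$, we first remove $\lceil r\rceil$ copies of $Z^*$ and decompose the remaining circulation in the same way. This gives $\Phi(s,t)\ge r-p^3\Gamma\rho$. Together with (6), we obtain for all $s<t$ in $J$
$$\psi(t)-\psi(s)\ge\begin{cases}r-E\rho&\text{if $Z^*$ is $r$-present in $(s,t)$,}\\-E\rho&\text{in any case.}\end{cases}\tag{7}$$

Finally, partition $J$ greedily from the left into maximal windows $J'$ with $Z^*\notin\mathcal Z(J',r)$. Let $t'$ and $t''$ be the first times of two consecutive windows. By maximality, $Z^*$ is $r$-present in $(s,t'')$ for some $s$ in the earlier window. By (7),
$$\psi(t'')-\psi(t')\ge r-2E\rho\ge r/2.$$
As $\psi$ starts at zero and never exceeds $\Gamma\operatorname{diam}(J)$, there are at most $1+2\Gamma\operatorname{diam}(J)/r$ windows. ∎

### 4.3 Proof of Theorem 1

We first eliminate all shapes of a tame window, one at a time. For $j\ge0$, let $\kappa_j=p^4(4E)^j$.

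**Proposition 1.** *For every $j\ge0$ and $\gamma>1$, there is a constant $A=A(p,j,\gamma)$ with the following property. If $J$ is tame for a $\rho_0$-sample, $\rho\ge\rho_0$, and $|\mathcal Z(J,\rho)|\le j$, then*
$$\operatorname{cov}(J,r)\le A\bigl(1+\operatorname{diam}(J)/r\bigr)^\gamma\qquad\text{for every }r\ge\kappa_j\rho.$$
*For $j=0$, tameness is not needed.*

*Proof.* We use induction on $j$, for all $\gamma>1$ simultaneously. If $\mathcal Z(J,\rho)=\emptyset$, Observation 2 gives $n_{uv}(s,t)<p^2\rho$ for all $u\ne v$ and all $s<t$ in $J$. Thus $\operatorname{diam}(J)<p^4\rho\le r$ and $\operatorname{cov}(J,r)=1$.

Now let $j\ge1$ and $\mathcal Z(J,\rho)\ne\emptyset$. If $\mathcal Z(J,G\rho)$ is a proper subset of $\mathcal Z(J,\rho)$, we apply the induction hypothesis with threshold $G\rho$. This is allowed because $\kappa_{j-1}G\le\kappa_j$.

Otherwise Lemma 4 applies. Let $r\ge\kappa_j\rho$ and $r'=r/\kappa_{j-1}$, so that $r'\ge4E\rho$. The lemma partitions $J$ into at most $1+2\Gamma\kappa_{j-1}\operatorname{diam}(J)/r$ windows $J'$ with
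$$\mathcal Z(J',r')\subseteq\mathcal Z(J,\rho)\setminus\{Z^*\}.$$
These windows are tame. The induction hypothesis with threshold $r'$ and exponent $\beta=(1+\gamma)/2$ gives
$$\operatorname{cov}(J',r)\le A(p,j-1,\beta)\bigl(1+\operatorname{diam}(J')/r\bigr)^\beta.$$
Lemma 1, with $\Delta=\operatorname{diam}(J)$ and $r_0=\kappa_j\rho$, completes the induction. ∎

*Proof of Theorem 1.* Let $j$ be the total number of shapes on $p$ parts. Put $\Delta=m\log_2(2m)$ and $\beta=4+\varepsilon/2$.

Fix $r\in[1,\Delta]$ and let $\rho_0=r/\kappa_j$. By Lemma 2, there is a $\rho_0$-sample of size $O_p(1+\Delta/r)$. By Lemma 3, we can partition $\mathcal T$ into $O_{p,\varepsilon}\bigl((1+\Delta/r)^\beta\bigr)$ windows $J'$, each of which is tame or has no $\rho_0$-present shape. In both cases, Proposition 1 with $\rho=\rho_0$ gives
$$\operatorname{cov}(J',r)=O_{p,\varepsilon}\Bigl(\bigl(1+\operatorname{diam}(J')/r\bigr)^\beta\Bigr).$$
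Since this holds for every $r\in[1,\Delta]$, Lemma 1 applies to $\mathcal T$ with $r_0=1$ and $\gamma=4+3\varepsilon/4$. We conclude that
$$|\mathcal T|=\operatorname{cov}(\mathcal T,1)=O_{p,\varepsilon}(\Delta^\gamma)=O_{p,\varepsilon}(m^{4+\varepsilon}).\qquad∎$$

## 5 Shadows and Bicriteria Optimization

In this section, we translate Theorem 1 to two families of polytopes.

- A *transportation polytope with $p$ rows and mass $m$* consists of the non-negative matrices with $p$ rows whose row and column sums are prescribed non-negative integers, each family adding up to $m$.
- A *partition polytope with $p$ parts and $m$ items* is the convex hull of the incidence matrices of all maps $[m]\to[p]$ for which the size of each part lies between a given lower and upper bound.

**Corollary 1.** *Every linear projection to the plane of a polytope in either family has $O_{p,\varepsilon}(m^{4+\varepsilon})$ vertices.*

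The proof splits columns into unit items in the first case and adds slack items in the second. It can be found in Appendix B.

A convex function of two linear criteria attains its maximum over a polytope at a preimage of a vertex of the corresponding shadow. The method of Eisner and Severance (1976) lists the vertices of a shadow, together with preimages, using a number of linear optimizations proportional to the number of vertices. For our polytopes, each linear optimization is a minimum-cost flow problem. We obtain the following.

**Corollary 2.** *Given two rational linear criteria and a comparison oracle for a convex function of their values, the function can be maximized over a polytope in either family with $O_{p,\varepsilon}(m^{4+\varepsilon})$ minimum-cost flow computations and oracle calls. In particular, the problem for partitions is fixed-parameter tractable in the number of parts.*

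## 6 Discussion

Our results show that, for a fixed number of parts, the $m^{\Theta(p)}$ possible exchanges greatly overestimate the number of exchanges that occur along one parametric path. The number of parts affects the constant, but the exponent stays bounded.

Three questions remain. First, the optimal exponent lies between $1$ and $4$, and we know of no instance with fixed $p$ that has substantially more breakpoints than a $k-$level. A factor of about $m^2$ in our bound comes from counting distance scales in Lemma 3, a step that the proof of Theorem 2 avoids.

Second, our induction runs over all shapes, which makes the constant enormous. A quasi-polynomial dependence on $p$ would give a quasi-polynomial bound for the shadows of the Birkhoff polytope.

Third, it would be interesting to extend Theorem 1 to $n$-fold integer programs with bounded blocks. There, Graver elements are the natural substitute for shapes, but exact dual potentials are not available.

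## A Proofs Deferred from Section 4

### A.1 Proof of Lemma 1

Choose an integer $h\ge1$ such that
$$a\,2^\gamma4^\beta\sum_{i\ge h}2^{-i(\gamma-\beta)}\le\tfrac12,$$
and set $A=2a^22^{\beta(h+2)}$.

If $r>\Delta$, then $\operatorname{cov}(J,r)=1$. For $r\in[r_0,\Delta]$, we put $y=\Delta/r\ge1$ and use induction on $\lfloor\log_2y\rfloor$. Take the partition provided by the hypothesis for this $r$. We bound the sum of $\operatorname{cov}(J',r)$ over its windows.

The windows of diameter less than $2^hr$ contribute at most
$$a(2y)^\beta\cdot a\,2^{\beta(h+1)}\le\tfrac12Ay^\gamma.$$

Now let $i\ge h$ and consider the windows with diameter in $[2^ir,2^{i+1}r)$. They exist only if $2^i\le y$. Fix a smallest partition of $J$ into windows of diameter less than $2^ir$. Each window under consideration contains two consecutive times that this partition separates, and different windows contain different such pairs. By induction, their number is at most
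$$\operatorname{cov}(J,2^ir)\le A(2y/2^i)^\gamma.$$
Each of them contributes at most $a\,2^{\beta(i+2)}$. By the choice of $h$, the total over all $i\ge h$ is at most $\frac12Ay^\gamma$.

Hence $\operatorname{cov}(J,r)\le Ay^\gamma\le A(1+y)^\gamma$. ∎

### A.2 Proof of Lemma 2

There are at most $N=(p|\mathcal T|)^4$ classes, and $\ln N=O_p(\log(2m))$ by (2). In any family of classes of size at least $\rho_0$, some item belongs to at least a fraction $\rho_0/m$ of the members. We repeatedly pick such an item for the family of classes of size at least $\rho_0$ that have not been met. After $k$ steps, at most $Ne^{-k\rho_0/m}$ of them remain. The process thus ends within $1+(m/\rho_0)\ln N$ steps. ∎

### A.3 Proof of Lemma 3

The *magnitude* of a non-zero real number $z$ is $\lfloor\log_2|z|\rfloor$. We use the following claim, due to Goemans (see Radzik, 1992).

**Claim 3.** *For $M\ge2$ and $z\in\mathbb R^M$, the non-zero numbers $\langle e,z\rangle$ with $e\in\{-1,0,1\}^M$ have $O(M\log M)$ distinct magnitudes.*

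*Proof.* Suppose that at least $2k$ magnitudes occur. Taking every other one and changing signs if necessary, we find $e^1,\dots,e^k$ such that the numbers $\langle e^j,z\rangle$ are positive and each is more than twice the previous one.

The $2^k$ subset sums of these numbers are distinct, and hence so are the subset sums of the vectors $e^j$. These lie in $\{-k,\dots,k\}^M$. Thus $2^k\le(2k+1)^M$, which gives $k=O(M\log M)$. □

Let $\Theta$ be the set of roots of the non-constant functions $\ell_{i,uv}-\ell_{j,uv}$ with $i,j\in S$. Then $|\Theta|\le p^2K^2$.

Fix $\theta\in\Theta$. Consider a cycle $C$ of items of $S$ whose cost is non-constant and has a root $z\ne\theta$. We have
$$|z-\theta|=\frac{|\ell_C(\theta)|}{|\operatorname{slope}(\ell_C)|}.$$
The numerator is the absolute value of a signed sum of the numbers $L_{i,u}(\theta)$ with $i\in S$ and $u\in[p]$. The denominator is the absolute value of a signed sum of the slopes of the same functions. By Claim 3, each has $O_p(K\log K)$ possible magnitudes. These two magnitudes determine that of the quotient up to two possibilities. The set $\Sigma(\theta)$ of magnitudes of the numbers $z-\theta$ therefore has size $O_p(K^2\log^2K)$.

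Let $Q=\lceil1/\eta\rceil+1$. We define the *cuts* to be the points of $\Theta$ together with all points
$$\theta+q\,2^k/Q,\qquad\theta\in\Theta,\quad k\in\Sigma(\theta),\quad q\in\mathbb Z,\quad|q|\le2Q+1.$$
There are $O_p(K^4\log^2K)$ cuts. Each time that is a cut forms a window by itself, which is trivially tame. The other times are grouped according to the open intervals into which the cuts divide the real line.

Let $J$ be a window of the second kind with $\mathcal Z(J,\rho_0)\ne\emptyset$. Its hull contains no cut. Since $S$ is a $\rho_0$-sample, there is an $(s,t)$-cycle of items of $S$ with $s<t$ in $J$. By Observation 1, its cost has a root $z$ in the hull.

Fix $\theta\in\Theta$. As $\theta$ is a cut, $z\ne\theta$. Let $k\in\Sigma(\theta)$ be the magnitude of $z-\theta$, and put $h=2^k/Q$.

If $\operatorname{len}(J)\ge h$, the hull would contain an interval of length $h$ that contains $z$. This interval contains a point $\theta+qh$ with $q\in\mathbb Z$, and $|q|\le2Q+1$ because $|z-\theta|<2Qh$. That point is a cut, a contradiction.

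Hence $\operatorname{len}(J)<h$, and every $\lambda$ in the hull satisfies
$$|\lambda-\theta|>2^k-h=(Q-1)h>\operatorname{len}(J)/\eta.$$
A non-constant function $D$ in (4) has its root $\theta$ in $\Theta$ and satisfies $|D(\lambda)|=|\operatorname{slope}(D)|\,|\lambda-\theta|$, so (4) holds for it. For constant functions, (4) is trivial. Thus $J$ is tame. ∎

## B Proofs Deferred from Section 5

### B.1 Proof of Corollary 1

Let $P$ be a polytope and consider the projection $x\mapsto(\langle d,x\rangle,\langle c,x\rangle)$. The vertices on the lower boundary of the image correspond to the affine pieces of $\lambda\mapsto\min_{x\in P}\langle c+\lambda d,x\rangle$. Those on the upper boundary are obtained by negating $c$ and $d$. It therefore suffices to bound the number of breakpoints of such a function.

A transportation polytope with integer margins is integral. Replacing each column of sum $a$ by $a$ items with the costs of that column gives an assignment instance with $m$ items, $p$ parts, and the same optimal value for every $\lambda$. Theorem 1 applies.

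For a non-empty partition polytope, let the size of part $u$ be required to lie between the integers $l_u$ and $h_u$, where we may assume $0\le l_u\le h_u\le m$. Give part $u$ the size $h_u$, and add a new part of size $m-\sum_ul_u$. For each $u$, add $h_u-l_u$ slack items of zero cost that may be placed only in $u$ or in the new part. Forbid the new part to the original items.

The assignments of this instance restrict exactly to the admissible partitions, with the same costs. The instance has $p+1$ parts and at most $(p+1)m$ items.

Finally, fix a bounded interval that contains all breakpoints in its interior. Giving the forbidden item–part pairs a sufficiently large constant cost leaves the optimal value unchanged on this interval. The bound follows from Theorem 1. ∎
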